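\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\For}{\mathsf{For}}
\newcommand{\wFor}{\mathsf{wFor}}
\newcommand{\fSpaces}{\mathsf{fSpaces}}
\newcommand{\wSpaces}{\mathsf{wSpaces}}
\newcommand{\wSets}{\mathsf{wSets}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\cLin}{\overline{\mathrm{Lin}}}
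\newcommand{\ctv}{\mathsf{ctv}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}

\begin{document}

\title[Right modules over arbitrary operads via forests]{Right modules over arbitrary operads via forest spaces and forest sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barata showed that right modules over a closed $\Sigma$-free simplicial operad $\cP$ are modelled by right fibrations of forest spaces over the nerve $N\cP$. We determine what happens without these hypotheses. The $\Sigma$-freeness is unnecessary. Over an arbitrary dendroidal space, right fibrations model right modules over the tensor product of the associated $\infty$-operad with $\mathbb{E}_0$. Hence they model right $\cP$-modules if and only if all spaces of constants of $\cP$ are weakly contractible. After restricting to wide maps of forests, we obtain a monoidal Quillen equivalence for every simplicial operad, as well as its truncated versions.

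We also prove a version for presheaves of sets over any dendroidal set, in which the fibrant objects are characterized by explicit filling conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this article is to find the exact range of the comparison between operadic right modules and right fibrations of forest spaces. A right module over a coloured simplicial operad $\cP$ is a simplicial presheaf on its symmetric monoidal envelope $\Env(\cP)$. Such modules are basic in embedding calculus, where the stages of the Goodwillie--Weiss tower are derived mapping spaces between truncated modules \cite{BW,KK}.

Let $\For$ be the category of forests of Heuts--Hinich--Moerdijk \cite{HHM}, with the empty forest included, and let $\fSpaces$ be its category of simplicial presheaves. Call $\cP$ \emph{closed} if it has exactly one constant of each colour. For such an operad, Barata \cite{Bar} constructs a nerve functor $N_\cP$ from right $\cP$-modules to forest spaces over $N\cP$. His main theorem says that, if $\cP$ is also $\Sigma$-free, then $N_\cP$ is a Quillen equivalence for the contravariant model structure. These hypotheses exclude the commutative operad, all operads without constants, and all operads with several constants of one colour. We will see that they are of different natures: $\Sigma$-freeness can be dropped, whereas closedness reflects a property of the category $\For$.

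\medskip
\noindent\textbf{Operadic right modules via forest spaces}

A map of forests $F\to G$ is \emph{wide} if every leaf of $G$ lies above the image of a root of $F$. We write $\wFor\subseteq\For$ for the subcategory of wide maps and $\wSpaces$ for its category of simplicial presheaves. For a set $\kappa\subseteq\bN$, a superscript $\kappa$ restricts to forests whose number of components is in $\kappa$, and to the corresponding arities of a module.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \textit{For every simplicial operad $\cP$ and every $\kappa\subseteq\bN$, there is a Quillen equivalence
\[
\tau_\cP:\big(\wSpaces^\kappa_{/N\cP}\big)_\ctv\rightleftarrows\RMod^\kappa_\cP:N_\cP .
\]
If $\cP$ is closed, the same holds with $\fSpaces$ in place of $\wSpaces$.}
\medskip

For $\kappa=\bN$, the second statement is Barata's theorem without $\Sigma$-freeness, and both equivalences are monoidal (Proposition \ref{prop:monoidal}). The choices $\kappa=\{1,\dots,k\}$ identify the operadic and forest towers of \cite{Bar}.

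It remains to say what the original category $\For$ models when the operad is not closed. We answer this over any dendroidal space $V$, with no Segal, normality or fibrancy assumption. Write $\cO_V$ for the $\infty$-operad presented by $V$.

\medskip
\noindent\textbf{Theorem \ref{thm:base}.} \textit{The contravariant model structure on $\wSpaces_{/V}$ presents the $\infty$-category of right $\cO_V$-modules. The one on $\fSpaces_{/V}$ presents the $\infty$-category of right $(\cO_V\otimes\mathbb{E}_0)$-modules.}
\medskip

This gives the optimal hypothesis for Barata's theorem, and shows that no other comparison functor can do better.

\medskip
\noindent\textbf{Corollary \ref{cor:sharp}.} \textit{For a simplicial operad $\cP$, the model categories $(\fSpaces_{/N\cP})_\ctv$ and $\RMod_\cP$ are connected by a zig-zag of Quillen equivalences if and only if every space of constants $\cP(-;c)$ is weakly contractible.}

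\medskip
\noindent\textbf{Operadic right modules via forest sets}

One also wants a model by presheaves of sets, with fibrant objects detected by lifting properties. Such a model is proposed in \cite{Bar} over normal closed $\infty$-operads, using the root horns of $\For$. However, these horn inclusions are not always contravariant equivalences of forest spaces, as we show in Example \ref{ex:horn}. Passing to wide maps removes this difficulty too. Let $\wSets$ be the category of presheaves of sets on non-empty forests and wide maps.

\medskip
\noindent\textbf{Theorem \ref{thm:sets}.} \textit{For every dendroidal set $V$, the category $\wSets_{/V}$ has a model structure whose cofibrations are the normal monomorphisms. Its fibrant objects are the maps $X\to V$ with the right lifting property for inner horns, root horns, and boundaries of closed linear trees. It presents the $\infty$-category of right $\cO_V$-modules in positive arities.}
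\medskip

Here the omission of arity zero and the boundary fillers are both needed, see Remark \ref{rem:needed}.

Let us relate these results to earlier work. The contravariant model structure on forest spaces, the nerve $N_\cP$ for closed operads, and the strategy of checking the unit one simplicial degree at a time come from \cite{Bar}. In view of Example \ref{ex:horn}, we do not use any of the results of that paper, and so we also obtain an independent proof of its main theorem.

We take the notion of a wide map from Pratali \cite{Pra}. She proves that a normal dendroidal set is the localization of an operad of its dendrices at the root-preserving maps. Applying envelopes to her theorem essentially gives the first half of Theorem \ref{thm:base} for normal dendroidal sets, and our reduction to forests follows her cocontinuity argument. General criteria for operadic localizations are developed in \cite{ACP}. In a different direction, Steinebrunner \cite[Prop.~4.5]{Ste} describes pairs of an operad and a right module as Segal spaces on a category of directed trees, and Krannich--Kupers \cite{KK} treat right modules model-independently. Section \ref{sec:sets} uses Cisinski's approach to model structures on presheaves \cite{Cis}, and the technique of pairing cells, for which see \cite{Mos}.

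\subsection*{Notation}
\begin{itemize}
\item Operads are coloured and symmetric, and $\bN=\{0,1,2,\dots\}$.
\item $\Omega$ is the category of trees, $\eta$ is the tree with one edge and no vertex, and $C_n$ is the corolla with $n$ leaves.
\item $\Psh(\cC)$ is the $\infty$-category of presheaves of spaces on $\cC$, and $\cY_c$ is the presheaf represented by $c$. We identify a forest with the presheaf it represents.
\item $\cC/V$ is the ($\infty$-)category of elements of a presheaf $V$ on $\cC$.
\item Localizations of categories are always $\infty$-categorical.
\end{itemize}

\section{The homotopy theory of right fibrations over forests}

In this section we describe the two categories of forests in terms of posets, and collect the formal properties of the contravariant model structure.

\subsection{The categories $\For$ and $\wFor$}

We encode a \emph{forest} $F$ by a finite poset $E(F)$ of edges, in which the predecessors of each edge form a chain, together with a set $L(F)$ of maximal edges, the \emph{leaves}. The minimal edges form the set $R(F)$ of \emph{roots}. The word ``above'' will always mean $\geq$. An edge which is not a leaf is the outgoing edge of a unique vertex, and we identify the two. Thus a stump is a maximal edge which is not a leaf. We write $F_e$ for the tree of all edges above $e$, and $\oplus$ for the disjoint union of forests.

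A \emph{cut} of $F$ is a set of pairwise incomparable edges such that every leaf lies above one of them. The free operad $\Omega(F)$ has the edges as colours. It has one operation $(e_1,\dots,e_n;e)$ when the $e_i$ are distinct and form a cut of $F_e$, and none otherwise.

\begin{definition}
A morphism $f\colon F\to G$ of $\For$ is an operad map $\Omega(F)\to\Omega(G)$ sending distinct roots to incomparable edges. It is \emph{wide} if $f(R(F))$ is a cut of $G$, and \emph{root-preserving} if it restricts to a bijection $R(F)\to R(G)$.
\end{definition}

\begin{lemma}\label{lem:maps}
A function $f\colon E(F)\to E(G)$ is a morphism of $\For$ if and only if it is monotone, it preserves incomparability, and every leaf of $G$ above the image of a root is above the image of a leaf. It is wide if and only if, in addition, every leaf of $G$ is above the image of a leaf.
\end{lemma}

\begin{proof}
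A morphism is monotone. Two incomparable edges lie above distinct roots or above distinct inputs of a vertex, so their images are incomparable. The leaves above a root $s$ form a cut of $F_s$, so their images form a cut of $G_{f(s)}$. This gives the third condition.

Conversely, let $A$ be a cut of $F_e$ and let $b\geq f(e)$ be a leaf of $G$. Then $b\geq f(a)$ for some leaf $a$ of $F$. The edges $f(a)$ and $f(e)$ are comparable, hence so are $a$ and $e$. Thus $a\geq e$, and $a$ lies above an element of $A$. It follows that $f$ maps $A$ bijectively onto a cut of $G_{f(e)}$. The last statement is now immediate.
\end{proof}

In particular the wide maps form a subcategory $\wFor$. It contains the subcategory $W$ of root-preserving maps, and hence the inclusions $\rho(F)\to F$, where $\rho(F)=R(F)\cdot\eta$ is the forest of roots.

The \emph{closure} $\overline F$ is the forest with the same poset as $F$ and no leaves. There is a root-preserving map $F\to\overline F$, and each morphism $F\to G$ of $\For$ induces a wide map $\overline F\to\overline G$.

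\subsection{The contravariant model structure}

Fix $\kappa\subseteq\bN$, and let $\bF$ be the full subcategory $\For^\kappa$ or $\wFor^\kappa$ on the forests $F$ with $|R(F)|\in\kappa$. We abbreviate $\kappa=\{1,2,\dots\}$ to $+$. We call simplicial presheaves on $\bF$ \emph{forest spaces}, and regard presheaves of sets as discrete forest spaces. A dendroidal space $V$ defines a forest space by the formula $V(\bigoplus_iT_i)=\prod_iV(T_i)$.

\begin{definition}
A map $X\to V$ of forest spaces is a \emph{right fibration} if, for every $F\in\bF$, the map
\[
X(F)\longrightarrow X(\rho(F))\times^h_{V(\rho(F))}V(F)
\]
is a weak homotopy equivalence. The \emph{contravariant model structure} over $V$ is the left Bousfield localization of the sliced projective model structure at all maps $\rho(F)\to F$ over $V$. Its weak equivalences are the \emph{contravariant equivalences}.
\end{definition}

The fibrant objects are the projective fibrations which are right fibrations. Contravariant equivalences are closed under homotopy colimits, and those between right fibrations are objectwise weak equivalences. Put
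\[
\cE_\bF(V)=(\bF/V)[W^{-1}].
\]

\begin{lemma}\label{lem:formal}
Let $V$ be a forest space.
\begin{enumerate}
\item Root-preserving maps over $V$ are contravariant equivalences, and the contravariant model structure presents $\Psh(\cE_\bF(V))$.
\item Composition with $\varphi\colon V\to V'$ is left Quillen and preserves contravariant equivalences. It is a Quillen equivalence if $\cE_\bF(\varphi)$ is an equivalence.
\item Let $X\to Y$ be a map over $V$. If each $X_n\to Y_n$ is a contravariant equivalence of discrete forest spaces over $V_n$, then $X\to Y$ is a contravariant equivalence over $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sliced projective model structure presents $\Psh(\bF)_{/V}\simeq\Psh(\bF/V)$. By two-out-of-three, inverting the root inclusions is the same as inverting $W$, which proves (a). The functor in (b) is left Quillen before localizing, preserves objectwise equivalences, and presents left Kan extension along $\bF/V\to\bF/V'$. The latter preserves root inclusions, so (b) follows. Finally, every forest space is the colimit in $\Psh(\bF)$ of its simplicial degrees. So the map in (c) is the colimit of the maps $X_n\to Y_n$, regarded over $V$ through $V_n\to V$. These are contravariant equivalences by (b).
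\end{proof}

\section{Operadic right modules via forest spaces}

We now construct the nerve of a module over an arbitrary operad and prove that it is a Quillen equivalence. The main step is Proposition \ref{prop:unit}, which concerns operads in sets.

\subsection{The nerve of a right module}

The objects of $\Env(\cP)$ are the finite families of colours of $\cP$, and
\[
\Env(\cP)\big((c_i)_{i\in I},(d_j)_{j\in J}\big)=\coprod_{g\colon I\to J}\ \prod_{j\in J}\cP\big((c_i)_{g(i)=j};d_j\big).
\]
Let $\Env(\cP)^\kappa$ be the full subcategory of families with $|I|\in\kappa$. We write $\RMod_\cP^\kappa$ for its category of simplicial presheaves, with the projective model structure. Throughout this section we treat two cases together:
\begin{enumerate}
\item[(W)] $\cP$ is arbitrary and $\bF=\wFor^\kappa$;
\item[(C)] $\cP$ is closed and $\bF=\For^\kappa$.
\end{enumerate}

Suppose first that $\cP$ is an operad in sets, so that $N\cP(F)$ is the set of \emph{labellings} $\alpha\colon\Omega(F)\to\cP$. We define a functor
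\[
r\colon\bF/N\cP\longrightarrow\Env(\cP)^\kappa,\qquad r(F,\alpha)=(\alpha(s))_{s\in R(F)}.
\]
Let $f\colon F\to G$ be wide and let $s'$ be a root of $G$. The edges of $f(R(F))$ above $s'$ form a cut of $G_{s'}$, so they are the inputs of an operation of $\Omega(G)$ with output $s'$. The labels of these operations define $r(f)$. This is functorial because operations of $\Omega(G)$ are determined by their inputs and output. In case (C), each labelling of $F$ extends uniquely to $\overline F$, and we define $r(f)$ using the wide map $\overline F\to\overline G$.

Presheaves of sets on $\bF/N\cP$ are the same as presheaves over $N\cP$. We let $N_\cP=r^*$ be restriction along $r$, with left adjoint $\tau_\cP=r_!$.

The functors $N_\cP$ commute with restriction along operad maps. For a simplicial operad we may therefore apply the construction degreewise. This gives an adjunction $(\tau_\cP,N_\cP)$ between forest spaces over $N\cP$ and $\RMod^\kappa_\cP$, with $(\tau_\cP X)_n=\tau_{\cP_n}X_n$ and
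\begin{equation}\label{eq:nerve}
N_\cP M(F)=\coprod_{c}N\cP(F)_c\times M(c).
\end{equation}
Here $c$ runs over the colourings of $R(F)$, and $N\cP(F)_c$ is the space of labellings extending $c$. In case (C), root faces act through the root operations and summand inclusions act through the constants, so this is the nerve of \cite{Bar}.

\begin{remark}
The category $\wFor$ is the largest subcategory of $\For$ on which \eqref{eq:nerve} defines a presheaf over $N\cP$ for all $\cP$ and $M$. Indeed, take $\cP=\Omega(G)$ and the module represented by $R(G)$. Then \eqref{eq:nerve} has an element over $\id_G$, but it has one over $f\colon F\to G$ only if $f$ is wide.
\end{remark}

\begin{proposition}\label{prop:unit}
Let $\cP$ be an operad in sets, in case \textup{(W)} or \textup{(C)}. For each $(F_0,\alpha_0)\in\bF/N\cP$, the unit
\[
F_0\longrightarrow N_\cP\tau_\cP F_0
\]
is a contravariant equivalence over $N\cP$.
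\end{proposition}

\begin{proof}
Write $c=(c_i)_{i\in I}$ for $r(F_0,\alpha_0)$, so that the target is $Y=N_\cP\cY_c$. An object $x=(F,\alpha,g)$ of $\cC=\bF/Y$ is a labelled forest with a morphism $r(F,\alpha)\to c$. The latter consists of a function $g\colon R(F)\to I$ and operations $p_i$ with output $c_i$. Let $t\in\cC$ be the forest $I\cdot\eta$ in case (W), and its closure in case (C), labelled by $c$ and equipped with the identity of $c$. The maps $F_0\to Y$ and $t\to Y$ agree on their forests of roots. It therefore suffices to show that $t\to Y$ is a contravariant equivalence.

Given $x$, let $F^g$ be the forest with edges $E(F)\amalg I$ and leaves $L(F)$, in which $i\in I$ is a root with inputs $g^{-1}(i)$. In case (C), replace this forest by its closure. Label $F^g$ using $\alpha$ and the $p_i$. Together with the identity of $c$, this defines an object $Kx$ of $\cC$.

A morphism $f\colon x\to x'$ induces the function $f\amalg\id_I$, which is a wide map $F^g\to F'^{g'}$ by Lemma \ref{lem:maps}. It respects the labels of the new vertices, since this is what it means for $r(f)$ to be a morphism over $c$. Hence $K$ is an endofunctor of $\cC$. The inclusions of $E(F)$ and of $I$ define natural transformations
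\[
x\xrightarrow{\ \iota_x\ }Kx\xleftarrow{\ j_x\ }t,
\]
and $j_x$ is root-preserving. For $x=t$ all the $p_i$ are identities. Collapsing the new vertices then gives a common retraction $Kt\to t$ of $\iota_t$ and $j_t$.

Let $\cD$ be the localization of $\cC$ at the root-preserving maps. Then $j^{-1}\iota$ descends to a natural transformation $\varepsilon$ from $\id_\cD$ to the constant functor at $t$. The common retraction shows that $\varepsilon_t\simeq\id_t$. By naturality, the identity of $\Map_\cD(x,t)$ is homotopic to the constant map at $\varepsilon_x$. Thus $t$ is terminal in $\cD$.

A right fibration $Z\to N\cP$ restricts to a presheaf on $\cC$ which factors through $\cD$. Restriction $\Psh(\cD)\to\Psh(\cC)$ is fully faithful, so
\[
\Map_{N\cP}(Y,Z)\simeq\lim_{\cC^\op}Z\simeq\lim_{\cD^\op}Z\simeq Z(t)\simeq\Map_{N\cP}(t,Z).\qedhere
\]
\end{proof}

\subsection{Right modules as right fibrations}

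\begin{theorem}\label{thm:main}
Let $\cP$ be a simplicial operad and $\kappa\subseteq\bN$.
\begin{enumerate}
\item The adjunction $\tau_\cP:(\wSpaces^\kappa_{/N\cP})_\ctv\rightleftarrows\RMod^\kappa_\cP:N_\cP$ is a Quillen equivalence.
\item If $\cP$ is closed, so is $\tau_\cP:(\fSpaces^\kappa_{/N\cP})_\ctv\rightleftarrows\RMod^\kappa_\cP:N_\cP$.
\end{enumerate}
In both cases $N_\cP$ preserves and detects all weak equivalences.
\end{theorem}

\begin{proof}
By \eqref{eq:nerve}, the functor $N_\cP$ preserves objectwise fibrations and objectwise weak equivalences. It also takes values in right fibrations, since $N\cP(\rho(F))$ is discrete. So the adjunction is Quillen for the contravariant model structure. If $N_\cP$ sends a map to a contravariant equivalence, then the latter is an objectwise equivalence. Evaluating on forests of edges shows that the original map is a weak equivalence.

By \cite[Cor.~1.3.16]{Hov}, it remains to show that $X\to N_\cP\tau_\cP X$ is a contravariant equivalence for cofibrant $X$. We may assume that $X$ is a cell complex for the generating cofibrations $F\times\partial\Delta^m\to F\times\Delta^m$. Then each $X_n$ is a coproduct of representables. The functor $N_{\cP_n}\tau_{\cP_n}=r^*r_!$ preserves coproducts, so $X_n\to N_{\cP_n}\tau_{\cP_n}X_n$ is a contravariant equivalence over $N\cP_n$ by Proposition \ref{prop:unit}. Lemma \ref{lem:formal}(c) finishes the proof.
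\end{proof}

Since $N_\cP$ commutes with restriction to smaller $\kappa$, we obtain the following.

\begin{corollary}
In both cases of Theorem \ref{thm:main}, and for all right $\cP$-modules $M$ and $M'$, the nerve induces equivalences of derived mapping spaces
\[
\Map^\kappa_\cP(M,M')\xrightarrow{\ \simeq\ }\Map^\kappa_{N\cP}(N_\cP M,N_\cP M').
\]
For $\kappa=\{1,\dots,k\}$ with $k\geq1$, these form an equivalence of towers.
\end{corollary}

\subsection{The concatenation product}

Take $\kappa=\bN$. Day convolution for $\oplus$ gives a product of forest spaces
\begin{equation}\label{eq:day}
(X\oplus Y)(F)=\coprod_{F=F_1\oplus F_2}X(F_1)\times Y(F_2),
\end{equation}
where the coproduct is over ordered partitions of the set of components into two possibly empty parts. The nerve $N\cP$ is a commutative monoid, so its slice inherits this product. Likewise $\RMod_\cP$ has the Day convolution for the concatenation of families.

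\begin{proposition}\label{prop:monoidal}
For $\kappa=\bN$, the model categories in Theorem \ref{thm:main} are symmetric monoidal model categories, and $\tau_\cP$ is strong symmetric monoidal.
\end{proposition}

\begin{proof}
In each simplicial degree, both products are Day convolutions and $\tau_\cP$ is left Kan extension along the strong symmetric monoidal functor $r$. This proves the second claim.

The units are representable, and products of representables are representable. Checking on generators therefore shows that the two projective model structures are monoidal. By \eqref{eq:day}, the product $\oplus$ preserves monomorphisms, objectwise equivalences and homotopy colimits in each variable. Moreover, $G\oplus\rho(F)\to G\oplus F$ is root-preserving. Hence $X\oplus-$ preserves contravariant equivalences for every $X$ over $N\cP$. Pushouts along monomorphisms are homotopy pushouts, so the pushout-product axiom for contravariant trivial cofibrations follows by two-out-of-three.
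\end{proof}

\section{Right fibrations over an arbitrary dendroidal space}

In this section we compute $\cE_\bF(V)$ for every dendroidal space $V$. We use the following results on the $\infty$-category $\mathsf{Op}_\infty$ of Lurie's $\infty$-operads.
\begin{itemize}
\item The functor $\cO\mapsto\Map(\Omega(-),\cO)$ identifies $\mathsf{Op}_\infty$ with the complete dendroidal Segal spaces \cite[Thm.~3.1.4]{HiM}. Its left adjoint $V\mapsto\cO_V$ thus inverts exactly the complete weak equivalences.
\item The envelope is left adjoint to the forgetful functor from symmetric monoidal $\infty$-categories to $\mathsf{Op}_\infty$ \cite[\S2.2.4]{HA}. Hence $\Env\colon\mathsf{Op}_\infty\to\mathsf{Cat}_\infty$ preserves sifted colimits \cite[Cor.~3.2.3.2]{HA}. Right $\cO$-modules are presheaves on $\Env(\cO)$.
\item An $\infty$-operad is \emph{unital} if its spaces of constants are contractible. The colimit-preserving functor $\cO\mapsto\overline\cO=\cO\otimes\mathbb{E}_0$ is the reflection onto unital $\infty$-operads \cite[\S2.2.5, \S2.3.1]{HA}.
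\end{itemize}

\begin{theorem}\label{thm:base}
There are equivalences, natural in the dendroidal space $V$,
\[
\cE_{\wFor}(V)\simeq\Env(\cO_V)\qquad\text{and}\qquad\cE_{\For}(V)\simeq\Env(\overline\cO_V).
\]
Under them, the inclusion $\wFor\subseteq\For$ induces the envelope of $\cO_V\to\overline\cO_V$. Furthermore,
\begin{enumerate}
\item $\cE_{\wFor^+}(V)\simeq\Env(\cO_V)^+$;
\item $\cE_{\For^\kappa}(V)\simeq\Env(\overline\cO_V)^\kappa$ for $\kappa=\{0,\dots,k\}$ and $\kappa=\{1,\dots,k\}$.
\end{enumerate}
In each case, the contravariant model structure over $V$ presents presheaves on the indicated envelope.
\end{theorem}

\begin{proof}
The last sentence follows from the rest by Lemma \ref{lem:formal}(a).

\smallskip
\emph{Reduction to forests.} We claim that all four functors of $V$ in the first display preserve sifted colimits. For the envelopes this follows from the results recalled above. The passage from dendroidal spaces to forest spaces preserves sifted colimits, since it is given by finite products. For a small category $\cC$, the functor $U\mapsto\cC/U$ from $\Psh(\cC)$ to $\mathsf{Cat}_\infty$ preserves colimits, because $\cC/U$ is the coend of $\cC_{/-}\times U$ \cite[Thm.~1.1]{GHN}. Finally, $\cE_\bF(U)$ is the pushout of
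\[
\bF/U\longleftarrow W/U\longrightarrow|W/U|,
\]
where the bars denote groupoid completion. This proves the claim.

The $\infty$-category $\Psh(\Omega)$ is freely generated under sifted colimits by the finite coproducts of trees \cite[Props.~5.5.8.15, 5.5.8.22]{HTT}. These are the nerves $V=N\Omega(G)$ of forests, and the maps between them are all the operad maps. It thus suffices to construct natural and compatible equivalences for such $V$.

\smallskip
\emph{The case of a forest.} For $V=N\Omega(G)$ we have $\cO_V=\Omega(G)$. By the Segal condition, $\Omega(\overline G)$ is obtained from $\Omega(G)$ by freely attaching a constant at each leaf. So the two have the same maps to any unital $\infty$-operad. As $\Omega(\overline G)$ is unital, we get $\overline\cO_V=\Omega(\overline G)$. The root functors give
\begin{align*}
r&\colon\wFor/V\longrightarrow\Env(\Omega(G)),\\
\bar r&\colon\For/V\longrightarrow\For/N\Omega(\overline G)\longrightarrow\Env(\Omega(\overline G)).
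\end{align*}
They are natural in $V$, compatible with each other, and essentially surjective, and they invert $W$.

Let $q$ be either functor. It suffices to show that each unit $x\to q^*\cY_{q(x)}$ is a contravariant equivalence. Indeed, its target is a right fibration, so it is then the presheaf on $\cE_\bF(V)$ represented by $x$. This says that the functor induced by $q$ on $\cE_\bF(V)$ is fully faithful.

For $r$, this is Proposition \ref{prop:unit}. For $\bar r$, let $c=(c_i)_{i\in I}$ be a family of edges of $G$. A morphism $\bar r(F,\alpha)\to c$ is a function $g\colon R(F)\to I$ such that $\alpha(s)\geq c_{g(s)}$ for all roots $s$, and such that $\alpha$ sends distinct roots in a fibre of $g$ to incomparable edges. This is the same as a morphism
\[
F\longrightarrow\bigoplus_{i\in I}G_{c_i}
\]
in $\For/V$. So $\bar r^*\cY_c$ is representable. The unit is a root-preserving map of forests, and hence a contravariant equivalence.

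\smallskip
\emph{Truncations.} Let $\bF'\subseteq\bF$ be the inclusion of the subcategory in (a) or (b) into $\wFor$ or $\For$, respectively. We first check that restriction to $\bF'$ sends each $\rho(F)\to F$ to a contravariant equivalence over $V$. In case (a) it gives a root inclusion or an isomorphism.

In case (b), write $F_J$ for the sum of the components of $F$ indexed by $J\subseteq R(F)$. A map from an object of $\bF'$ to $F$ factors through a least $F_J$, and this $J$ has $|J|\in\kappa$. The restriction of $F$ is therefore the homotopy colimit of the $F_J$ over the poset of subsets with $|J|\in\kappa$. The same holds for $\rho(F)$. So the restricted root inclusion is a homotopy colimit of root inclusions in $\bF'$.

By adjunction, the fully faithful right Kan extension along $\bF'/V\to\bF/V$ preserves right fibrations. Hence right Kan extension along $j\colon\cE_{\bF'}(V)\to\cE_\bF(V)$ is fully faithful. The same is then true of left Kan extension along $j$, and so of $j$ itself. By naturality, our equivalences send $(F,\alpha)$ to the family of colours of its roots. This identifies the essential image of $j$.
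\end{proof}

\begin{corollary}\label{cor:inv}
Any complete weak equivalence of dendroidal spaces induces Quillen equivalences between the contravariant model structures of Theorem \ref{thm:base}.
\end{corollary}

\begin{proof}
Combine the theorem with Lemma \ref{lem:formal}(b).
\end{proof}

\begin{example}
Let $\cP$ be the trivial one-coloured operad, whose right modules are the symmetric sequences. Its tensor product with $\mathbb{E}_0$ is $\mathbb{E}_0$. So $(\fSpaces_{/N\cP})_\ctv$ presents presheaves on the category of finite sets and injections.
\end{example}

\begin{corollary}\label{cor:sharp}
For a simplicial operad $\cP$, the following are equivalent.
\begin{enumerate}
\item Every space of constants $\cP(-;c)$ is weakly contractible.
\item The model categories $(\fSpaces_{/N\cP})_\ctv$ and $\RMod_\cP$ are connected by a zig-zag of Quillen equivalences.
\item They present equivalent $\infty$-categories.
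\end{enumerate}
\end{corollary}

\begin{proof}
Let $\cO$ be an $\infty$-operad or a simplicial operad. We claim that its spaces of constants are weakly contractible if and only if the idempotent completion of $\Env(\cO)$ has an initial object. If they are, then the empty family is initial. Conversely, an initial object $i$ is a retract of some family $c$. There is then a map $c\to i\to\emptyset$, which forces $c=\emptyset$. The endomorphism space of $\emptyset$ is contractible, so $i\simeq\emptyset$ and each $\cO(-;d)=\Map(\emptyset,(d))$ is contractible.

The idempotent completion of $\cC$ consists of the completely compact objects of $\Psh(\cC)$ \cite[Prop.~5.1.6.8]{HTT}. Hence the contractibility of the spaces of constants depends only on the $\infty$-category of right modules. Since $\overline\cO_{N\cP}$ is unital, Theorem \ref{thm:base} shows that (c) implies (a).

Assume (a). By Theorems \ref{thm:main}(a) and \ref{thm:base}, the operads $\cP$ and $\cO_{N\cP}$ have equivalent $\infty$-categories of right modules, so $\cO_{N\cP}$ is unital. Thus $\cE_{\wFor}(N\cP)\to\cE_\For(N\cP)$ is an equivalence. Restriction to wide maps and $N_\cP$ then give right Quillen equivalences
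\[
(\fSpaces_{/N\cP})_\ctv\longrightarrow(\wSpaces_{/N\cP})_\ctv\longleftarrow\RMod_\cP .
\]
This proves (b), which clearly implies (c).
\end{proof}

\section{The contravariant model structure on $\wSets_{/V}$}\label{sec:sets}

We now turn to presheaves of sets. The next example explains why we use wide maps here as well.

\begin{example}\label{ex:horn}
Let $T$ be the tree with edges $s<e<a$ and $s<b$, where $a$ and $b$ are leaves. Its root horn in $\For$ is the union of the inner face on $\{s,a,b\}$ and the leaf face on $\{s,e,b\}$. By Lemma \ref{lem:maps}, the only faces contained in both are the edge $s$, the edge $b$ and the empty forest.

Consider the colimit-preserving functor from $\Psh(\For)$ to spaces which sends a forest $F$ to the set $R(F)$. It inverts root inclusions, and hence contravariant equivalences over any base. It sends $T$ and its two faces to points, and the intersection of the faces to two points. So it sends the root horn to a circle, and the horn inclusion is not a contravariant equivalence.

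This conflicts with the characterization of Reedy right fibrations by root horns in \cite[\S4.2]{Bar}, which is used there to pass from forest sets to forest spaces. The offending face $b\to T$ is not wide.
\end{example}

For the rest of the paper, forests are non-empty, their maps are wide, and $\wSets$ is the category of presheaves of sets on $\wFor^+$.

\subsection{Faces and horns}

A \emph{face} is a map which is injective on edges. A \emph{degeneracy} is a map which is surjective on edges and sends leaves to leaves. For $n\geq0$, let $D^n\in\wSets$ send $F$ to the set of order-reversing maps $E(F)\to[n]$. This is a cosimplicial object with $D^0$ terminal. Let $\partial D^n$ consist of the non-surjective maps, and let $\Lambda^kD^n$ consist of those missing some $j\neq k$. Each element of $D^n(F)$ has a non-empty image, so it lies in a least face of $D^n$. Therefore $\partial D^n$ and $\Lambda^kD^n$ are the images of $\partial\Delta^n$ and $\Lambda^n_k$ under the colimit-preserving extension of $\Delta^m\mapsto D^m$.

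We describe the elements of $G\times D^n$ for a forest $G$. Order $E(G)\times[n]$ by declaring $(e,i)\leq(e',i')$ when $e\leq e'$ and $i\geq i'$, and let $\pr$ be the projection to $E(G)$. For a downward closed set $U$ of vertices of $G$, let $\ell(U)$ be the set of minimal edges outside $U$. The assignment $U\mapsto\ell(U)$ is a bijection onto the set of cuts of $G$.

\begin{definition}
A \emph{cell} of $G\times D^n$ is a pair $(U,S)$, with $U$ as above and $S\subseteq E(G)\times[n]$ non-empty, such that:
\begin{enumerate}
\item elements of $S$ with comparable projections are comparable;
\item $\ell(U)\subseteq\pr(S)\subseteq U\cup\ell(U)$.
\end{enumerate}
We regard it as the forest with poset $S$, whose leaves are the largest elements of $S$ over the edges in $\ell(U)$.
\end{definition}

\begin{lemma}\label{lem:cells}
Each cell defines a monomorphism into $G\times D^n$. Each map $F\to G\times D^n$ is a degeneracy followed by a unique cell. The cell $(U',S')$ is contained in $(U,S)$ if and only if $U'\subseteq U$ and $S'\subseteq S$.
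\end{lemma}

\begin{proof}
The projection from a cell to $G$ is wide by Lemma \ref{lem:maps}, and maps are determined by their effect on edges. This proves the first claim.

Given $(f,\lambda)\colon F\to G\times D^n$, let $S$ be its image on edges, and define $U$ by $\ell(U)=f(L(F))$. If $f(x)$ and $f(y)$ are comparable, then so are $x$ and $y$. This gives (a). It also shows that leaves of $F$ go to maximal elements of $S$ and of $\pr(S)$, which gives (b). So $F\to(U,S)$ is a degeneracy, and the cell is clearly the only possible one.

Finally, suppose $S'\subseteq S$. By (a), this inclusion is wide exactly when every element of $\ell(U)$ is above an element of $\ell(U')$. This means that $U'\subseteq U$.
\end{proof}

For $n=0$ the cells are the faces of $G$. The vertices of the face $(U,S)$ are $U\cap S$, so a proper face has fewer vertices than $G$. The \emph{boundary} $\partial G$ is the union of the proper faces. For a vertex $x$, deleting the edge $x$ and keeping all leaves gives a maximal proper face $\partial_xG$, unless $G=C_0$. The \emph{horn} $\Lambda^xG$ is the union of all proper faces other than $\partial_xG$. It is a \emph{root horn} if $x$ is a root, and an \emph{inner horn} otherwise. In particular $\Lambda^xC_0=\partial C_0=\eta$.

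A monomorphism $A\to B$ is \emph{normal} if $\mathrm{Aut}(F)$ acts freely on $B(F)-A(F)$ for all $F$. We call $B$ normal if $\emptyset\to B$ is.

\begin{lemma}\label{lem:normal}
Forests are normal, and the normal monomorphisms form the saturated class generated by the inclusions $\partial G\to G$.
\end{lemma}

\begin{proof}
If $f\phi=f$ for an automorphism $\phi$, then $e$ and $\phi(e)$ are comparable and have equally many predecessors. So they are equal, and forests are normal. Normal monomorphisms clearly form a saturated class.

By Lemma \ref{lem:maps}, every section of a degeneracy on edges is a wide map. Suppose $\sigma^*y=\pi^*z$ in some presheaf, with $\sigma,\pi$ degeneracies and $y,z$ non-degenerate. For a section $s$ of $\sigma$ we have $y=(\pi s)^*z$, so $\pi s$ is a face. By symmetry and counting vertices, it is an isomorphism. For a second section $s'$, the edges $\pi s(e)$ and $\pi s'(e)$ are comparable and have equally many predecessors, so they agree. Every edge is in the image of some section, whence $\pi=(\pi s)\sigma$.

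Thus each element is a degeneracy of a non-degenerate one, uniquely up to isomorphism. A normal monomorphism $A\to B$ is therefore obtained by attaching, along its boundary, one representative of each isomorphism class of non-degenerate elements outside $A$. We attach them in order of the number of vertices.
\end{proof}

\subsection{Root anodynes and their products}

Let $\cLin_n$ be the linear tree with $n+1$ edges and no leaf, and let $\Lin_n$ be the one with a leaf.

\begin{definition}
The \emph{root anodynes} are the saturated class generated by all horn inclusions $\Lambda^xG\to G$ and the inclusions $\partial\cLin_n\to\cLin_n$ for $n\geq0$. A \emph{root fibration} is a map with the right lifting property with respect to them.
\end{definition}

To recognize root anodynes we will partition cells into classes. Say that a class of cells has \emph{pivot} $x\in E(G)\times[n]$ if $U$ is constant on it and, for each $(U,S)$ in the class:
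\begin{itemize}
\item $(U,S\cup\{x\})$ is in the class and has $x$ as a vertex;
\item $(U,S-\{x\})$ is in the class, unless $S=\{x\}$.
\end{itemize}

\begin{lemma}\label{lem:pivot}
Let $A\subseteq G\times D^n$ be a subpresheaf. Suppose the cells outside $A$ are partitioned into classes, with weights in a totally ordered set, such that:
\begin{enumerate}
\item a cell contained in a cell of a class $\gamma$ lies in $A$, in $\gamma$, or in a class of smaller weight;
\item each class has a pivot, or consists of a single closed linear tree.
\end{enumerate}
Then $A\to G\times D^n$ is root anodyne.
\end{lemma}

\begin{proof}
Attach the classes in order of weight. A class consisting of a closed linear tree is attached along its boundary. In a class with pivot $x$, attach the cells $H=(U,S)$ with $x\in S$ in order of $|S|$. This accounts for the whole class.

When $H$ is attached, a cell of the class contained in $H$, say $(U,S')$, is already present if and only if $S'\cup\{x\}\neq S$. All other cells contained in $H$ are present by (a). So the missing faces are $H$ and $\partial_xH$, when the latter exists, and $H$ is attached along $\Lambda^xH$.
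\end{proof}

\begin{proposition}\label{prop:anodyne}
A root anodyne over $V\in\wSets$ is a contravariant equivalence of discrete forest spaces over $V$.
\end{proposition}

\begin{proof}
Monomorphisms which are contravariant equivalences form a saturated class, so we need only treat the generators. For a horn $\Lambda^xG\to G$, we use induction on the number of vertices. Apply Lemma \ref{lem:pivot} to $\rho(G)\subseteq G$, whose missing cells are those with $U\neq\emptyset$. Take one class for each $U$, with weight $|U|$ and any element of $U$ as pivot. When $U$ is the set of all vertices, choose the pivot $x$.

The last cell attached is then $G$ itself, along $\Lambda^xG$. So $\rho(G)\to\Lambda^xG$ is a composite of pushouts of horn inclusions of forests with fewer vertices, and it is a contravariant equivalence by induction. Two-out-of-three applies to $\rho(G)\to\Lambda^xG\to G$.

Similarly, $\partial\cLin_n$ is obtained from $\Lin_n$ by attaching copies of $\cLin_m$ with $m<n$ along their boundaries. Since $\Lin_n\to\cLin_n$ is root-preserving, we conclude by induction on $n$.
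\end{proof}

\begin{proposition}\label{prop:product}
Let $A\to B$ be a normal monomorphism and $G$ a forest. The following inclusions are root anodyne:
\begin{enumerate}
\item $A\times D^1\cup B\times\{1\}\to B\times D^1$;
\item $A\times D^n\cup B\times\Lambda^kD^n\to B\times D^n$, for $0<k\leq n$;
\item $\rho(G)\times D^n\cup G\times\partial D^n\to G\times D^n$, for $n\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), Lemma \ref{lem:normal} reduces us to $\partial G\to G$. The missing cells are those for which $U$ is the set of all vertices, $\pr(S)=E(G)$, and the set
\[
Z=\{e:(e,0)\in S\}
\]
is non-empty. Take one class for each $Z$, with weight $|Z|$, and choose a minimal element $z$ of $Z$. Every element of $S$ over an edge strictly below $z$ has label $1$, so $(z,1)$ can be added to $S$. It is then a vertex, since $(z,0)$ lies above it. Removing it does not change $\pr(S)$ or $Z$. Hence $(z,1)$ is a pivot, and Lemma \ref{lem:pivot} applies.

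The inclusion in (b) is a normal monomorphism. We claim that it is a retract of its pushout-product with $\{1\}\to D^1$, which is root anodyne by (a). Use the maps $[n]\to[n]\times[1]\to[n]$ given by
\[
i\mapsto(i,0),\qquad(i,0)\mapsto i,\qquad(i,1)\mapsto\max(i,k).
\]
The induced map $D^n\times D^1\to D^n$ sends $D^n\times\{1\}$ to maps missing $0$. It also preserves the property of missing a given $j\neq k$. This proves the claim.

In (c), the missing cells are those for which $U\neq\emptyset$ and $S\to[n]$ is surjective. Choose a root $s_U\in U$ for each $U$, and let $S^\circ$ be the set of elements of $S$ not over $s_U$. Take one class for each pair $(U,S^\circ)$, with weight $(|U|,|S^\circ|)$ in the lexicographic order.

If $S^\circ\neq\emptyset$, let $\mu$ be its largest label. Then $(s_U,\mu)$ can be added to $S$, and it is a vertex because $s_U\in U$. Removing it does not affect the surjectivity of $S\to[n]$. So it is a pivot. If $S^\circ=\emptyset$, then $\ell(U)=\emptyset$ and $S=\{s_U\}\times[n]$, so the class consists of one copy of $\cLin_n$. Lemma \ref{lem:pivot} applies again.
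\end{proof}

\subsection{The model structure}

Fix $V\in\wSets$. For objects $A,X$ over $V$, let $\Hom_V(A,X)$ be the simplicial set whose $n$-simplices are the maps $A\times D^n\to X$ over $V$. Let $\Sing(X)$ be the forest space over $V$ with fibre $\Hom_V(G,X)$ over $G\to V$. The functor $\Sing$ has a left adjoint $|-|$, which sends $G\times\Delta^n$ to $G\times D^n$.

\begin{lemma}\label{lem:sing}
The following are contravariant equivalences over $V$:
\begin{enumerate}
\item the inclusion of vertices $X\to\Sing(X)$, for every $X$;
\item every map with the right lifting property for normal monomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection $X\times D^1\to X$ is a contravariant equivalence. For a forest this follows from Propositions \ref{prop:anodyne} and \ref{prop:product}(a). In general, $X$ is a homotopy colimit of forests, and $-\times D^1$ preserves homotopy colimits. Hence $D^1$-homotopy equivalences over $V$ are contravariant equivalences.

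The presheaf $\Sing(X)_n$ is the exponential of $X$ by $D^n\times V$ in $\wSets_{/V}$. There is a $D^1$-homotopy from the identity of $D^n$ to the constant map at $n$. So $X\to\Sing(X)_n$ is a $D^1$-homotopy equivalence over $V$, and (a) follows from Lemma \ref{lem:formal}(c).

Let $X\to Y$ be as in (b), and pull it back along a map $G\to Y$ from a forest. The presheaf $X\times_YG$ is normal, since it maps to $G$. The lifting property thus gives a section of $X\times_YG\to G$ and a $D^1$-homotopy over $G$ making it a homotopy inverse. As $X\to Y$ is the homotopy colimit of these pullbacks, it is a contravariant equivalence.
\end{proof}

\begin{lemma}\label{lem:fib}
Let $p\colon X\to Y$ and $Y\to V$ be root fibrations.
\begin{enumerate}
\item $\Sing(p)$ is a fibration between fibrant objects of $(\wSpaces^+_{/V})_\ctv$.
\item If $p$ is a contravariant equivalence over $V$, then it has the right lifting property for normal monomorphisms.
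\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\to B$ be a monomorphism between normal objects over $V$. By Proposition \ref{prop:product}(b), the map
\begin{equation}\label{eq:corner}
\Hom_V(B,X)\longrightarrow\Hom_V(A,X)\times_{\Hom_V(A,Y)}\Hom_V(B,Y)
\end{equation}
is a right fibration of simplicial sets. The same holds with $p$ replaced by $X\to V$ or $Y\to V$. A right fibration over a Kan complex is a Kan fibration. It follows in turn that the four mapping complexes are Kan, that the restriction maps along $A\to B$ are Kan fibrations, and that \eqref{eq:corner} is a Kan fibration.

By Proposition \ref{prop:product}(c), the map $\Hom_V(G,X)\to\Hom_V(\rho(G),X)$ is a trivial Kan fibration, and likewise for $Y$. So $\Sing(p)$ is a projective fibration between contravariantly fibrant objects. This proves (a).

In (b), Lemma \ref{lem:sing}(a) shows that $\Sing(p)$ is a contravariant equivalence, and hence an objectwise equivalence. Thus $\Hom_V(A,X)\to\Hom_V(A,Y)$ is a weak equivalence when $A$ is a forest. The same follows for all $A$ built from finitely many forests by attachments along boundaries, by induction on the maximal number of vertices and then on the number of attachments. For $\partial G\to G$, the Kan fibration \eqref{eq:corner} is therefore trivial. Its surjectivity on vertices is the required lifting property.
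\end{proof}

For a dendroidal set $V$, we write $w_!(V)$ for its image under the left adjoint of the homotopy coherent nerve of simplicial operads.

\begin{theorem}\label{thm:sets}
For every $V\in\wSets$, the category $\wSets_{/V}$ has a left proper, cofibrantly generated model structure with the following properties.
\begin{enumerate}
\item The cofibrations are the normal monomorphisms, and the weak equivalences are the contravariant equivalences.
\item The fibrant objects are the root fibrations $X\to V$. The fibrations between fibrant objects are the root fibrations.
\item The adjunction $|-|:(\wSpaces^+_{/V})_\ctv\rightleftarrows\wSets_{/V}:\Sing$ is a Quillen equivalence.
\item If $V$ is a dendroidal set, the model structure presents $\Psh(\Env(\cO_V)^+)$. If $V$ is a normal dendroidal set, it is connected to $\RMod^+_{w_!(V)}$ by a zig-zag of Quillen equivalences.
\end{enumerate}
\end{theorem}

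\begin{proof}
We verify the hypotheses of Smith's recognition theorem \cite[Thm.~1.7]{Bek}. The contravariant equivalences are the preimage, under an accessible functor, of the weak equivalences of a combinatorial model category. So they form an accessible class, which is closed under retracts and satisfies two-out-of-three. The normal monomorphisms are generated by a set, by Lemma \ref{lem:normal}. Those which are contravariant equivalences are closed under pushout and transfinite composition. Finally, maps with the right lifting property for normal monomorphisms are contravariant equivalences by Lemma \ref{lem:sing}(b). This gives the model structure and (a). It is left proper because pushouts along monomorphisms are homotopy pushouts of forest spaces.

By Proposition \ref{prop:anodyne}, fibrations are root fibrations. Conversely, let $p\colon X\to Y$ and $Y\to V$ be root fibrations. Factor $p$ as a trivial cofibration $j\colon X\to X'$ followed by a fibration $X'\to Y$. Next factor $j$ as a root anodyne followed by a root fibration $q$. Then $q$ is a contravariant equivalence and $X'\to V$ is a root fibration, so $q$ is a trivial fibration by Lemma \ref{lem:fib}(b). By the retract argument $j$ is root anodyne. Hence $p$ is a retract of $X'\to Y$, and so it is a fibration. This proves (b).

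The functor $|-|$ sends the generating cofibrations to the normal monomorphisms $G\times\partial D^n\to G\times D^n$. By Lemma \ref{lem:fib}(a), its right adjoint preserves fibrations between fibrant objects. The adjunction is therefore Quillen \cite[Prop.~8.5.4]{Hir}. By Lemma \ref{lem:sing}(a), the functor $\Sing$ preserves and detects all weak equivalences. For (c) it thus suffices to check that $A\to\Sing|A|$ is a contravariant equivalence for cofibrant $A$.

By the same lemma, $\Sing|A|$ is naturally equivalent to the discrete forest space $|A|$. On cofibrant objects, $\Sing|-|$ therefore preserves weak equivalences. It also sends coproducts, pushouts along cofibrations, and transfinite composites of cofibrations to homotopy colimits. The unit is an equivalence for a forest $G$, where it is the inclusion of vertices. So it is one for $G\times\Delta^n$, then for $G\times\partial\Delta^n$ by induction on $n$, and then for all cofibrant objects.

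The first part of (d) follows from (c) and Theorem \ref{thm:base}(a). If $V$ is normal, then $V$ and $Nw_!(V)$ are connected by a zig-zag of complete weak equivalences of dendroidal spaces, see \cite[\S8]{CM} and \cite[\S14.6]{HM}. The required zig-zag is obtained from (c), Corollary \ref{cor:inv} and Theorem \ref{thm:main}(a).
\end{proof}

\begin{remark}\label{rem:needed}
Two features of Theorem \ref{thm:sets} cannot be removed. First, suppose the empty forest were allowed. The slice over the empty dendroidal set would then be the category of sets, whereas right modules over the empty operad are spaces.

Secondly, horn fillers alone do not characterize the fibrant objects. The fold map $C_0\amalg_\eta C_0\to C_0$ has the right lifting property for all horn inclusions. Indeed, only linear trees map to $C_0$, and the closed faces in a horn of $\cLin_n$ form an empty or connected simplicial horn. However, the fold map does not have the lifting property for the trivial cofibration $\partial\cLin_1\to\cLin_1$, since the two closed edges of the boundary can be sent to different stumps.
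\end{remark}

\end{document}
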